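\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notn}[thm]{Notation}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\Nr}{\mathrm{Nr}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fr}{\mathfrak r}
\newcommand{\cO}{\mathcal O}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\F}{\mathbb F}
\newcommand{\M}{\mathbb M}
\newcommand{\Z}{\mathbb Z}
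\newcommand{\A}{\mathbb A}
\newcommand{\bs}{\backslash}
\newcommand{\G}{\Gamma}
\newcommand{\La}{\Lambda}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\|#1\|}

\begin{document}

\title[Generators in higher rank]{On generators of arithmetic groups of higher rank over function fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\La$ be an $\F_q[T]$-order in a division algebra of prime degree $n$ over $\F_q(T)$, split at $1/T$, and let $V$ be the number of $\La^\times$-orbits of vertices of the Bruhat-Tits building. For $n\geq 3$ and every $q$, we prove that $\La^\times$ is generated by matrices with entries of degree at most $\frac{2}{n(n-1)}\log_q V+O(1)$. This is half of what the Ramanujan bound on the diameter yields. When $n\nmid q$, the coefficient is optimal up to a factor $n/(n+1)$. For quaternion algebras the statement can fail, but it holds as soon as one prime is inverted. We also bound the lengths of words and relations.
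\end{abstract}

\maketitle

\section{Introduction}

\noindent\textbf{Notation.}\hfill

$q$ = an arbitrary power of a prime $p$; $\log=\log_q$.

$A=\F_q[T]$, $F=\F_q(T)$, $\A$ = the adeles of $F$.

$F_x$, $\cO_x$ = the local field and its valuation ring at a place $x$.

$K=\F_q(\!(\pi)\!)$ and $\cO=\F_q[\![\pi]\!]$, where $\pi=1/T$; on $K$ we put $\deg=-\ord_\pi$.

$n$ = a prime number.

$C,c$ = positive constants, which may change from line to line;

\hspace{0.3in}\textit{unless we say otherwise, they depend only on $n$ and $q$}.

\vspace{0.1in}

Let $D$ be a central division algebra of dimension $n^2$ over $F$, and suppose we are given an isomorphism $D\otimes_F K\cong\M_n(K)$. Let $\La$ be any $A$-order in $D$, and let $\G=\La^\times$ be the group of elements of $\La$ whose reduced norm lies in $\F_q^\times$. It acts on the Bruhat-Tits building $\cB$ of $\PGL_n(K)$ with finitely many orbits of vertices. Denote their number by $V$. We ask how large a box in $\La$ has to be for the units in it to generate $\G$.

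\begin{defn}
For $\la\in D$, let $\norm{\la}$ be the largest degree of an entry of the matrix $\la$. Put
$$
S_h=\{\gamma\in\G\ |\ \norm{\gamma}\leq h\},\qquad
h_0=\frac{2\log V}{n(n-1)},\qquad \ell=2+\log V.
$$
\end{defn}

For $n=2$ and odd $q$ this problem was studied by Papikian \cite{Pap}. He considers $\La=A\oplus Ai\oplus Aj\oplus Aij$, with $i^2=\fa$ and $j^2=\fr$, for which $h_0\leq\deg(\fa\fr)+C$. He proves that the units with coordinates of degree at most $4\deg(\fa\fr)+6$ generate $\G$, and asks for the least $\sigma$ for which a bound $\sigma\deg(\fa\fr)+\delta$ holds with $\delta$ independent of $\G$. B\"ockle and Butenuth \cite{BB}, working with maximal orders, gain a factor of $2$. Both arguments bound the diameter of $\G\bs\cB$ by means of the Ramanujan property, and $\sigma=2$ is the limit of that estimate. The best one could hope for is $\sigma=1$, which corresponds to a quotient graph whose diameter is as small as its size permits.

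Our main result is that in higher rank $\sigma=1$ is admissible, for all $q$, all orders and all splittings at infinity.

\begin{thm}\label{thmA}
Let $n\geq3$. There is a constant $\delta=\delta(n,q)$ such that $S_{h_0+\delta}$ generates $\G$. If $\La$ is maximal and $\fr$ is the product of the primes ramified in $D$, then $\G$ is generated by its elements with
$$\norm{\gamma}\leq\deg(\fr)+\delta.$$
\end{thm}

A quaternion order gives a group of rank two when a prime is inverted. Let $n=2$, and let $\fp\in A$ be irreducible with $\La\otimes_A\cO_\fp\cong\M_2(\cO_\fp)$. Put
$$\G[1/\fp]=\{\gamma\in\La[1/\fp]\ |\ \Nr(\gamma)\in\F_q^\times\}.$$

\begin{thm}\label{thmB}
There is a constant $\delta=\delta(q)$ such that $\G[1/\fp]$ is generated by those of its elements which lie in $\fp^{-1}\La$ and satisfy $\norm{\gamma}\leq h_0+\delta$.
\end{thm}

For the order and the splitting of \cite{Pap}, these generators have the form $\la/\fp$, where the coordinates of $\la\in\La$ have degree at most $\deg(\fa\fr\fp)+C$.

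If an error of size $\log\log V$ is allowed, then we can also control words, relations, and the topology of $\G\bs\cB$ in all dimensions below the rank $n-1$. Balls in $\cB$ are defined in Section \ref{SecB}.

\begin{thm}\label{thmC}
Let $n\geq 3$. There is $\delta=\delta(n,q)$ such that the following hold for $h=h_0+\delta\log\ell$.
\begin{enumerate}
\item Every $\gamma\in\G$ is a product of at most $C\ell(\norm{\gamma}+\ell)$ elements of $S_h\cup S_h^{-1}$. The group $\G$ has a presentation with generating set $S_h$ and relators of length at most $C\ell^2$.
\item There is an $(n-3)$-connected complex $\cE$ of dimension $n-2$, with a free action of $\G/\F_q^\times$, and an equivariant continuous map from $\cE$ to the subcomplex of $\cB$ spanned by the $\G$-translates of the ball of radius $h/2$.
\end{enumerate}
\end{thm}

The ball in (2) has at most $V\ell^C$ vertices. If $\G/\F_q^\times$ is torsion-free, (2) says that the codimension one skeleton of $\G\bs\cB$ can be homotoped into the subcomplex spanned by the image of this ball.

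The last theorem shows that the coefficient in Theorem \ref{thmA} is asymptotically optimal as $n\to\infty$, and that the assumption on the rank is necessary.

\begin{thm}\label{thmD}
Suppose $n\neq p$, and fix $D$ split at $T$ and $T-1$. Here $C$ may depend on $D$.
\begin{enumerate}
\item There are orders in $D$ with $V\to\infty$ for which $S_h$ does not generate $\G$ when $h<\frac{n}{n+1}h_0-C$.
\item If $n=2$, there are orders in $D$ with $V\to\infty$ for which $S_h$ does not generate $\G$ when $h<\frac43h_0-C$.
\end{enumerate}
\end{thm}

The proofs make no use of the diameter, which can really be too large for Theorem \ref{thmA} (Remark \ref{remHole}). We show instead that a ball with $CV$ vertices covers most of $\G\bs\cB$, and that in higher rank the uncovered part can be ignored. For Theorem \ref{thmA} this follows from property (T), as in Kazhdan's proof of finite generation and its quantitative form due to Shalom \cite{Shalom}. For Theorem \ref{thmB}, where property (T) fails, we use the spectral gap of one factor to control the other, an idea taken from Popa \cite{Popa}. For Theorem \ref{thmC} we push simplices off the uncovered part using convex hulls of random lattices. This was inspired by the random cones with which Leuzinger and Young \cite{LY} avoid cusps.

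That small balls cover most of a Ramanujan graph or complex was shown in \cite{LP,Sardari,LLP}, with a loss of order $\log\log V$ in the radius. Nestoridi and Sarnak \cite{NS} removed the loss for graphs of logarithmic girth. In our setting short loops do occur, and we use the fact that they commute. The trace congruence behind Theorem \ref{thmD} was used to bound diameters from below by Sardari \cite{Sardari} and by Kamber and Varj\'u \cite{KV}.

There are related results over number fields. For cocompact Fuchsian groups attached to Eichler orders over $\mathbb Q$, Steiner \cite{Steiner}, improving on Chu and Li \cite{CL}, obtains the analogue of $\sigma=2+\eps$ for square-free level, and notes that an optimal diameter bound would give $1+\eps$. Chinburg and Stover \cite{CS} bound generators of $S$-unit groups of division algebras when $S$ contains all primes up to a power of the discriminant, and they ask whether spectral methods can produce small generators.

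\begin{rem}
We do not settle the rank one question of \cite{Pap} for the particular orders considered there. Nor do we determine the best coefficient of $h_0$ for a fixed $n\geq3$. If $n\neq p$, it lies between $n/(n+1)$ and $1$.
\end{rem}

\section{Arithmetic of division algebras}\label{SecA}

Since $n$ is prime, every proper $F$-subalgebra of $D$ is a field of degree $1$ or $n$. The order $\La$ is discrete and cocompact in $\M_n(K)$.

The vertices of $\cB$ are the homothety classes $[L]$ of $\cO$-lattices in $K^n$. Put $L_0=\cO^n$ and $o=[L_0]$. The ring $\La\cap\End(L)$ is a finite domain, hence is $\F_q$ or $\F_{q^n}$, and its multiplicative group is the stabilizer $\G_v$ of $v=[L]$. Thus $\#\G_v$ is prime to $p$ and less than $q^n$. Note that $S_0=\G_o$ contains $\F_q^\times$.

\begin{lem}\label{lemComm}
If $S_h$ contains two elements which do not commute, then $V\leq q^{Ch}$.
\end{lem}
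\begin{proof}
We may assume that $h$ is an integer. Then $h\geq1$, as $S_0$ is commutative. The two elements generate $D$ as an algebra, so the words in them of length at most $n^2$ span $D$. Hence $\La$ contains a basis of $D$ whose members satisfy $\norm{\cdot}\leq r:=n^2h$. Give $\M_n(\cO)$ volume $1$. Then $\M_n(A)$ has covolume $q^{-n^2}$, so $\La$ has covolume less than $q^{n^2r}$.

Represent a given vertex by $L=gL_0$ with $-n<\deg\det g\leq0$. The additive group of matrices mapping $L$ into $\pi^{-r}L_0$ has volume at least $q^{n^2r}$, so it contains some $0\neq\la\in\La$. We have $0\leq\deg\Nr(\la)\leq nr+n$. Therefore the indices $[\La:\la\La]$ and $[\pi^{-r}L_0:\la L]$ are at most $q^{Ch}$. Counting Hermite normal forms, we find at most $q^{Ch}$ possibilities for the pair $(\la\La,\la L)$.

This pair determines the $\G$-orbit of $L$. Indeed, $\la'\La=\la\La$ gives $\la'=\la\gamma$ with $\gamma\in\G$, and then $\la'L'=\la L$ gives $\gamma L'=L$.
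\end{proof}

The same argument, applied to any basis of $\La$, shows that $V$ is finite.

\begin{lem}\label{lemFew}
There is $c_0=c_0(n,q)>0$ such that $\#S_h\leq C(h+1)^n$ whenever $0\leq h\leq c_0\log V$.
\end{lem}
\begin{proof}
For small $c_0$, Lemma \ref{lemComm} and the description of $S_0$ show that $S_h$ lies in a subfield $E\supset F$ of $D$. An element $\gamma\in S_h$ is a unit at the finite places of $E$. Its eigenvalues have degree between $-(n-1)h$ and $h$, so $|\ord_w\gamma|\leq n^2h$ at each of the at most $n$ infinite places $w$ of $E$. Finally, fewer than $q^n$ elements of $E$ have a given divisor.
\end{proof}

We need two global results. The first is strong approximation \cite{PrasadSA}: the elements of $D$ of reduced norm $1$ are dense in the corresponding group over the finite adeles. The second is the Ramanujan property, cf. \cite{LSV}.

\begin{prop}\label{propRam}
Let $\Pi$ be an irreducible constituent of $L^2(D^\times\bs D_\A^\times/K^\times)$. Then either $\Pi$ is one-dimensional, or $\Pi_x$ is tempered at every place $x$ where $D$ splits.
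\end{prop}
\begin{proof}
The Jacquet-Langlands correspondence \cite{BR} gives a representation in the discrete spectrum of $\GL_n(\A)$ with the same components as $\Pi$ at the split places. As $n$ is prime, it is one-dimensional or cuspidal \cite{MW}. In the first case $\Pi$ is one-dimensional, by strong approximation. In the second, the local components are tempered by \cite[Thm. VI.10]{Laf}.
\end{proof}

If $\La$ is maximal, then by the volume formula \cite{PrasadVol} the covolume of $\G\cap\SL_n(K)$ in $\SL_n(K)$ is a constant times $\prod_{x\mid\fr}\prod_{i=1}^{n-1}(q^{i\deg x}-1)$. Since stabilizers have bounded order, $V\leq Cq^{n(n-1)\deg(\fr)/2}$, that is,
\begin{equation}\label{eqMax}
h_0\leq\deg(\fr)+C.
\end{equation}

\section{Geometry on the Bruhat-Tits building}\label{SecB}

Let $G=\PGL_n(K)$. The simplices of $\cB$ are given by the chains $L_1\supsetneq\dots\supsetneq L_k\supsetneq\pi L_1$, and $\cB$ is contractible. The \textit{type} of $[gL_0]$ is $\deg\det g$ modulo $n$. It is preserved by $\G$.

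Given $v=[L]$ and $w=[M]$, there is a basis $e_1,\dots,e_n$ of $L$ with $M=\bigoplus\pi^{-a_i}\cO e_i$ and $a_1\geq\dots\geq a_n$. The vector $(a_i)$, taken modulo $(1,\dots,1)$, is the \textit{position} of $w$ relative to $v$. A \textit{sphere} about $v$ is the set of vertices in a given position. Put
$$
d(v,w)=a_1-\frac1n\sum_i a_i,\qquad \dist(v,w)=a_1-a_n.
$$
The second function is the graph distance. The first is $G$-invariant and satisfies the triangle inequality, but is not symmetric. We have $d\leq\dist\leq nd$, and
$$d(o,\gamma o)=\norm{\gamma}\quad\text{if }\det\gamma\in\F_q^\times.$$
If $M\subset L$ has index $q^m$, then $d(v,w)\leq m/n$. The \textit{ball} of radius $R$ is $\{v\ |\ d(o,v)\leq R\}$. It has at most $Cq^{n(n-1)R}$ vertices.

We recall some spherical harmonic analysis from \cite{Mac1} and \cite[Ch. V]{Mac2}. A \textit{Hecke operator} is a map $f\mapsto\sum_w\kappa(\cdot,w)f(w)$, where the kernel $\kappa$ is $G$-invariant and $\kappa(o,\cdot)$ has finite support. The Satake transform identifies these operators with the symmetric Laurent polynomials $\Psi$ in $z=(z_1,\dots,z_n)$, where $z_1\cdots z_n=1$. Let $\mathbb T$ be the torus on which all $|z_i|=1$.
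\begin{enumerate}
\item[(H1)] The operator averaging over a sphere at graph distance $t$ has transform bounded by $Cq^{-t/4}$ on $\mathbb T$.
\item[(H2)] By (H1) and the Plancherel formula,
$$|\kappa(v,w)|\leq Cq^{-\dist(v,w)/4}\int_{\mathbb T}|\Psi(z)|\prod_{i<j}|z_i-z_j|^2\,dz.$$
\item[(H3)] If $\Psi$ involves only monomials $z^b$ with $\sum b_i=0$ and all $|b_i|\leq k$, then $\kappa(v,w)=0$ for $d(v,w)>k$.
\item[(H4)] The operators summing over sublattices and over superlattices of index $q^m$ have transforms $q^{m(n-1)/2}P_m(z^{\pm1})$, where $P_m$ is the complete symmetric polynomial of degree $m$. Each sum has at least $q^{m(n-1)}$ terms.
\end{enumerate}

Give the orbit of $v$ the \textit{mass} $1/\#\G_v$. The resulting $L^2$-space of $\G$-invariant functions on the vertices has an orthonormal basis of Hecke eigenfunctions $\phi$, with Satake parameters $z_\phi$. We take $n$ of them to span the functions of the type, and call these \textit{trivial}. For trivial $\phi$ the ratios $z_i/z_j$ are powers of $q$. Since $\G\bs G$ is an open subset of the compact space $D^\times\bs D_\A^\times/K^\times\prod_x\La_x^\times$, Proposition \ref{propRam} shows that $z_\phi\in\mathbb T$ for all other $\phi$.

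Let $e(v)=\#\{\gamma\in\G\ |\ \gamma v=o\}$, so that $\langle f,e\rangle=f(o)$. Applying a Hecke operator to $e$ and evaluating at $o$, we get
\begin{equation}\label{eqTrace}
\sum_\phi\Psi(z_\phi)|\phi(o)|^2=\sum_{\gamma\in\G}\kappa(o,\gamma o).
\end{equation}

\begin{lem}\label{lemVar}
For $m\geq1$,
$$\sum_{\phi\ \mathrm{non\text{-}trivial}}|P_m(z_\phi)|^2|\phi(o)|^2\leq C(1+m/\ell)^{2n-2}.$$
\end{lem}
\begin{proof}
We majorize $|P_m|^2$ by a polynomial whose degree is small enough for Lemma \ref{lemFew} to apply. For $z\in\mathbb T$,
$$P_m(z)=\oint\frac{u^{m+n-1}}{\prod_i(u-z_i)}\,du,$$
where the integral, normalized to give the sum of the residues, is over the boundary of the union of the discs of radius $1/m$ about the $z_i$. On the arc centered at $z_j$ we have $|u|^{m+n-1}\leq C$ and $|u-z_i|\geq\max(1/m,|z_i-z_j|/2)$. This arc has length at most $C/m$. Hence
\begin{equation}\label{eqPm}
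|P_m(z)|\leq C\sum_j\prod_{i\neq j}\min\left(m,|z_i-z_j|^{-1}\right).
\end{equation}

Let $k=\lfloor c_0\log V/(n-1)\rfloor$, so that $k+1\geq c\ell$. Define
$$
\Phi(w)=\frac1{k+1}\sum_{l=0}^k(1+\dots+w^l)(1+\dots+w^{-l}),\qquad
\Psi(z)=\sum_j\prod_{i\neq j}\Phi(z_i/z_j).
$$
At $w=e^{i\theta}$, the value of $\Phi$ is the average of $\sin^2(l\theta/2)/\sin^2(\theta/2)$ over $1\leq l\leq k+1$. So for $|w|=1$,
$$c\min\left(k+1,|1-w|^{-1}\right)^2\leq\Phi(w)\leq4|1-w|^{-2}.$$
The lower bound and (\ref{eqPm}) give $|P_m|^2\leq C(1+m/\ell)^{2n-2}\Psi$ on $\mathbb T$. The upper bound shows that the integrand in (H2) is at most $C$. By (H3) and Lemma \ref{lemFew}, the right side of (\ref{eqTrace}) is therefore at most
$$C\sum_{\gamma\in S_{(n-1)k}}q^{-\norm{\gamma}/4}\leq C\sum_{j\geq0}(j+1)^nq^{-j/4}\leq C.$$
The trivial $\phi$ contribute positively to the left side of (\ref{eqTrace}), because $\Phi$ has positive coefficients. The lemma follows.
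\end{proof}

\begin{notn}
Given an integer $\rho\geq1$, put $R=\lceil h_0/2\rceil+\rho$. Let $W$ be the $\G$-invariant set of vertices $v$ for which there exist $\alpha,\beta\in\G$ with
$$d(\alpha o,v)\leq R\quad\text{and}\quad d(v,\beta o)\leq R.$$
\end{notn}

Both conditions are needed because $d$ is not symmetric.

\begin{prop}\label{propCover}
In each type, the orbits outside $W$ carry a proportion at most $Cq^{-\rho}$ of the mass.
\end{prop}
\begin{proof}
Fix a type, with indicator function $\chi$ and total mass $M\leq V$. Choose $m$ with $nR-n<m\leq nR$ such that the sublattices of $L_0$ of index $q^m$ have this type. Let $b\geq q^{m(n-1)}$ be their number. Let $N(v)$ be the number of $\gamma\in\G$ for which $\gamma v$ is the class of one of them. If $N(v)\neq0$, then $v$ satisfies the first condition in the definition of $W$.

The function $N$ is obtained from $e$ by one of the operators in (H4). It is supported on our type and $\langle N,1\rangle=b$, so its projection to the trivial eigenfunctions is $(b/M)\chi$. Since $1+m/\ell\leq C\rho$, Lemma \ref{lemVar} gives
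$$\|N-(b/M)\chi\|_2^2\leq C\rho^{2n-2}b.$$
Hence the proportion of the mass on which $N$ vanishes is at most
$$C\rho^{2n-2}M/b\leq C\rho^{2n-2}Vq^{-n(n-1)R}\leq C\rho^{2n-2}q^{-n(n-1)\rho}\leq Cq^{-\rho}.$$
For the second condition, use superlattices instead.
\end{proof}

\begin{lem}\label{lemGlue}
Let $\Omega=\{g\in G\ |\ go\in W,\ d(go,o)\leq R\}$. Suppose $\gamma gs=g'$, where $g,g'\in\Omega$, $s\in G$, and $\gamma\in D$ has reduced norm in $\F_q^\times$. Then there is $\alpha\in\G$ with
$$\norm{\alpha^{-1}}\leq2R,\qquad\norm{\alpha^{-1}\gamma}\leq2R+d(so,o).$$
\end{lem}
\begin{proof}
Choose $\alpha$ with $d(\alpha o,g'o)\leq R$. Then $\norm{\alpha^{-1}}=d(\alpha o,o)\leq2R$, and
$$
\norm{\alpha^{-1}\gamma}\leq d(\alpha o,g'o)+d(\gamma gso,\gamma go)+d(\gamma go,\gamma o)\leq 2R+d(so,o).\qedhere
$$
\end{proof}

Note that $\G\Omega=\{g\in G\ |\ go\in W\}$.

The last lemma of this section is a known property of convex sets of lattices; see \cite{JSY} for this notion.

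\begin{lem}\label{lemHull}
Let $\cH$ be a finite non-empty set of vertices such that the lattices representing them form a family closed under sums. Then the subcomplex spanned by $\cH$ is contractible.
\end{lem}
\begin{proof}
Fix $[M]\in\cH$. Represent each vertex of $\cH$ by the lattice $N$ with $N\subset M$, $N\not\subset\pi M$. A simplex then becomes a chain $N_0\supset\dots\supset N_k\supset\pi N_0$. The maps $r_j(N)=[N+\pi^jM]$ are simplicial, $r_0$ is constant, and $r_j$ is the identity for large $j$. For each $i$, the lattices
$$N_0+\pi^jM\supset\dots\supset N_i+\pi^jM\supset N_i+\pi^{j+1}M\supset\dots\supset N_k+\pi^{j+1}M$$
all contain $\pi(N_0+\pi^jM)$, so they span a simplex. The standard triangulation of a prism now gives a homotopy from $r_j$ to $r_{j+1}$.
\end{proof}

\section{Proofs of Theorems \ref{thmA} and \ref{thmB}}

The two proofs begin in the same way. Let $\Theta$ be a lattice in a locally compact group $H$, and let $\Delta\subset\Theta$ be a subgroup. Normalize the Haar measure $\mu$ so that $Z=\Theta\bs H$ has measure $1$. Suppose that $Q\subset H$ contains $1$, and that an open set $\Omega'\subset H$ has the following properties:
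\begin{enumerate}
\item[(a)] the image $Z_0$ of $\Omega'$ in $Z$ has measure at least $1-\eps$;
\item[(b)] if $\gamma\in\Theta$, $s\in Q$ and $\gamma\Omega's\cap\Omega'\neq\emptyset$, then $\gamma\in\Delta$.
\end{enumerate}
Let $Y$ be the image of $\Omega'$ in $\Delta\bs H$. By (b), $Y$ maps bijectively to $Z_0$, and for $s\in Q$ any point of $Ys$ above $Z_0$ belongs to $Y$. Thus
\begin{equation}\label{eqY}
1-\eps\leq\mu(Y)\leq1,\qquad\mu(Ys-Y)=\mu(Y-Ys)\leq\eps\quad(s\in Q).
\end{equation}
Let $P$ be the orthogonal projection of $L^2(\Delta\bs H)$ to the $H$-invariant functions. Then $\|P1_Y\|_2^2=\mu(Y)^2/[\Theta:\Delta]$, which is read as $0$ if the index is infinite. Consequently,
\begin{equation}\label{eqCrit}
\|P1_Y\|_2^2>\mu(Y)/2\quad\text{implies}\quad\Delta=\Theta.
\end{equation}
Our generating sets contain $\F_q^\times$, so we may work modulo $\F_q^\times$.

\begin{proof}[Proof of Theorem \ref{thmA}]
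For $n\geq3$ the group $G$ has property (T) \cite[Thm. 1.6.1]{BHV}. Hence there are a compact set $Q\ni1$ and a constant $C_1$ such that
$$\|\xi-P\xi\|_2\leq C_1\sup_{s\in Q}\|s\xi-\xi\|_2$$
for every vector $\xi$ in every unitary representation of $G$.

Take $H=G$, $\Theta=\G/\F_q^\times$, $\Omega'=\Omega$, and let $\Delta$ be generated by $S_h$, where $h=2R+\max_{s\in Q}d(so,o)$. Proposition \ref{propCover} gives (a) with $\eps=Cq^{-\rho}$, and Lemma \ref{lemGlue} gives (b). By (\ref{eqY}),
$$\|P1_Y\|_2^2\geq\mu(Y)-2C_1^2\eps.$$
If $\rho$ is a large enough constant, then (\ref{eqCrit}) applies, and $h\leq h_0+C$. The statement about maximal orders follows from (\ref{eqMax}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
Let $G_1\subset\PGL_2(K)$ and $G_2\subset\PGL_2(F_\fp)$ be the subgroups on which the determinant has even valuation. Put
$$U_1=\PGL_2(\cO),\quad U_2=\PGL_2(\cO_\fp),\quad s_1=\diag(\pi,\pi^{-1}),\quad s_2=\diag(\fp,\fp^{-1}),$$
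so that $G_i=\bigcup_{k\geq0}U_is_i^kU_i$. Take $H=G_1\times G_2$ and $\Theta=\G[1/\fp]/\F_q^\times$. By strong approximation, $Z=\G\bs(G_1\times U_2)$.

Let $Q=\{1,s_1,s_2\}$ and $\Omega'=(\Omega\cap G_1)\times U_2$. Let $\Delta$ be generated by the elements of $\G[1/\fp]\cap\fp^{-1}\La$ with $\norm{\gamma}\leq2R+1$. Choose the constant $\rho$ so that (a) holds with $\eps=1/100$. If $\gamma$ is as in (b), then its image in $G_2$ lies in $U_2\cup U_2s_2U_2$, so $\gamma\in\fp^{-1}\La$. Lemma \ref{lemGlue} now shows that $\gamma\in\Delta$. Thus (\ref{eqY}) holds. Note that $Y$ is invariant under $U_1\times U_2$.

Let $\{i,j\}=\{1,2\}$. We claim that if $f\in L^2(Z)$ is invariant under $U_i$ and under the diagonal subgroup of $U_j$, then
\begin{equation}\label{eqGap}
\|f-\textstyle\int f\|_2^2\leq3\|s_if-f\|_2^2.
\end{equation}
Indeed, $Z$ is an open $H$-stable subset of $D^\times\bs D_\A^\times/K^\times F_\fp^\times\prod_{x\neq\fp}\La_x^\times$. Extend $f$ by zero. By Proposition \ref{propRam}, its projection to the one-dimensional representations is its projection to the vectors fixed by $\SL_2(K)\times\SL_2(F_\fp)$. This projection is supported on $Z$, and the assumption on $f$ makes it $H$-invariant. So it is the constant $\int f$ on $Z$, and $f-\int f$ lies in a sum of representations tempered at both places. Let $q_i$ be the size of the residue field at the $i$-th place. On the $U_i$-fixed vectors of that sum, the adjacency operator of the tree has norm at most $2\sqrt{q_i}$. Hence the average over $U_is_iU_i$ is bounded above by
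$$\frac{4q_i-(q_i+1)}{q_i(q_i+1)}\leq\frac56.$$
This proves (\ref{eqGap}).

Let $E_k$ be the image in $Z$ of $Y\cap Ys_j^k$, and let $x_k=\mu(E_k)=\mu(Y\cap Ys_j^k)$. Since $s_i$ commutes with $s_j$, (\ref{eqY}) gives $\mu(E_ks_i-E_k)\leq2\eps$, however large $k$ is. The indicator function of $E_k$ has the invariance required in (\ref{eqGap}), so
$$x_k(1-x_k)\leq12\eps.$$
Thus $x_k\geq1/2$ forces $x_k\geq1-24\eps$. On the other hand, $x_0\geq1-\eps$ and $x_{k+1}\geq x_k-\eps$ by (\ref{eqY}). By induction, $x_k\geq1-24\eps$ for all $k$.

It follows that $\mu(Y-Yg)\leq24\eps$ for all $g$ in $G_1$ or $G_2$, and hence that $\mu(Y-Yg)\leq48\eps$ for all $g\in H$. The vector $P1_Y$ lies in the closed convex hull of the orbit of $1_Y$. Therefore
$$\|P1_Y\|_2^2=\langle P1_Y,1_Y\rangle\geq\mu(Y)-48\eps>\mu(Y)/2,$$
and (\ref{eqCrit}) finishes the proof.
\end{proof}

\section{Proof of Theorem \ref{thmC}}

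Put $\bar\G=\G/\F_q^\times$. Since $\bar\G$ may have torsion, we first replace the $(n-2)$-skeleton of $\cB$ by a complex on which the action is free.

Let $U'$ be the kernel of $\PGL_n(\cO)\to\PGL_n(\F_q)$. The vertices of $\cE$ are the pairs $x=(gU',j)$, where $g\in G$ and the \textit{color} $j$ lies in $\{1,\dots,n-1\}$. Put $v(x)=go$. A set of vertices is a simplex if their colors are distinct and their images $v(x)$, which need not be distinct, span a simplex of $\cB$. Each vertex lies in at most $C$ simplices.

The group $U'$ is pro-$p$, while the groups $\G_v$ have order prime to $p$. So $\bar\G$ acts freely on the vertices of $\cE$. It preserves colors, so it acts freely on $\cE$, and the vertices of a simplex lie in distinct orbits. The preimage in $\cE$ of a closed simplex of $\cB$ is a join of $n-1$ non-empty finite sets, which is $(n-3)$-connected. By Quillen's fiber theorem \cite[Prop. 7.6]{Quillen}, $\cE$ is $(n-3)$-connected.

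Let $t\geq4\ell$ be an integer. For one vertex $x$ in each $\bar\G$-orbit, write $v(x)=[L]$, choose $u\in L-\pi L$ at random for the Haar measure, and put
$$M_x=L+\cO\pi^{-t}u.$$
Make these choices independently, and extend by $[M_{\gamma x}]=\gamma[M_x]$. To a simplex $\tau=\{x_1,\dots,x_k\}$ attach the set of vertices
$$\cH(\tau)=\left\{[\pi^{s_1}M_{x_1}+\dots+\pi^{s_k}M_{x_k}]\ \big|\ s\in\Z^k\right\}.$$
If $\tau'\subset\tau$, then $\cH(\tau')\subset\cH(\tau)$, as one sees by taking some $s_i$ large.

\begin{prop}\label{propPush}
There are $t\leq C\ell$ and $\rho\leq C\log\ell$ such that, with positive probability, $\cH(\tau)\subset W$ for every simplex $\tau$ of $\cE$.
\end{prop}
\begin{proof}
Fix $\tau$. Write $v(x_i)=[L_i]$ with $L_1\supset L_i\supset\pi L_1$, and write $M_i=M_{x_i}=L_i+\cO\pi^{-t}u_i$. The $u_i$ are independent, and $\pi L_1\subset M_i\subset\pi^{-t}L_1$. So every member of $\cH(\tau)$ is represented by a lattice
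$$N_s=\sum_i\pi^{s_i}M_i,\qquad 0\leq s_i\leq t+1,\quad\min_is_i=0.$$
There are at most $(t+2)^{n-1}$ such $s$. Fix one.

We claim that $\dist([L_1],[N_s])\geq t-1$. If $s_j=0$, then $N_s$ contains $\pi^{-t}u_j$, so $N_s\not\subset\pi^{2-t}L_1$. On the other hand,
$$N_s\subset L_1+Ku_1+\dots+Ku_k.$$
Since $k\leq n-1$, the $u_i$ span a proper subspace of $K^n$, and therefore $N_s\not\supset\pi^{-1}L_1$. In the notation of Section \ref{SecB}, $a_1\geq t-1$ and $a_n\leq0$. This proves the claim.

Consider a sphere about $[L_1]$ at graph distance at least $t-1$. The proportion of it lying outside $W$ is the value at $[L_1]$ of the corresponding averaging operator, applied to the indicator function $f$ of the complement of $W$. The projection of $f$ to the trivial eigenfunctions is bounded by $Cq^{-\rho}$, by Proposition \ref{propCover}. The remainder has $L^2$-norm at most $\sqrt V$. Every orbit has mass at least $q^{-n}$, so by (H1) the proportion is at most
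$$Cq^{-\rho}+Cq^{-t/4}\sqrt V\leq C(q^{-\rho}+q^{-t/8}).$$

The group $1+\pi\End(L_1)$ fixes each $L_i$, so it preserves the law of $[N_s]$. It has bounded index in $\GL(L_1)$, which acts transitively on each sphere about $[L_1]$. Hence the law of $[N_s]$ is at most $C$ times a mixture of uniform measures on spheres of the kind just considered. Summing over $s$, we obtain
\begin{equation}\label{eqProb}
\mathrm{Prob}\big(\cH(\tau)\not\subset W\big)\leq Ct^{n-1}(q^{-\rho}+q^{-t/8}).
\end{equation}

There is one such event for each of the finitely many orbits of simplices. Each event depends on at most $n-1$ of our independent choices, and each choice affects at most $C$ events. By the Lov\'asz local lemma \cite{EL}, all the events can be avoided once the bound (\ref{eqProb}) is smaller than a certain constant. This holds for $t=\lceil C_2\ell\rceil$ and $\rho=\lceil n\log t\rceil$ if the constant $C_2$ is large enough.
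\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
Fix a choice as in Proposition \ref{propPush}, and choose $\delta$ so that $h\geq2R+1$.

(2) By Lemma \ref{lemHull}, each $\cH(\tau)$ spans a contractible complex. Since the action on $\cE$ is free, we can extend $x\mapsto[M_x]$ equivariantly, one skeleton at a time, so that $\tau$ is mapped into the span of $\cH(\tau)$. The image lies in the span of $W$, and $W$ is covered by the translates of the ball of radius $R$.

(1) Suppose $v,w\in W$ are equal or adjacent, and $\alpha,\alpha'\in\G$ satisfy $d(\alpha o,v)\leq R$ and $d(\alpha'o,w)\leq R$. Choosing $\beta\in\G$ with $d(w,\beta o)\leq R$, we get
\begin{equation}\label{eqStep}
\alpha^{-1}\alpha'=(\alpha^{-1}\beta)(\alpha'^{-1}\beta)^{-1}\in S_hS_h^{-1}.
\end{equation}
Choose an equivariant map $\eta$ from the vertices of $\cE$ to $\bar\G$ with $d(\eta(x)o,[M_x])\leq R$. If $\{x,y\}$ is an edge, then $\cH(\{x,y\})$ contains a path of length at most $2t+2$ from $[M_x]$ to $[M_y]$, made of the vertices $[M_x+\pi^sM_y]$. By (\ref{eqStep}), $\eta$ extends to an equivariant map from the $1$-skeleton $\cE^1$ to the Cayley graph of $(\bar\G,S_h)$, sending edges to paths of length at most $C\ell$.

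Choose $x_0$ with $\eta(x_0)=1$. Then $\dist(o,v(x_0))\leq nR+t\leq C\ell$. Paths in $\cB$ lift to $\cE^1$, with prescribed endpoints, at the cost of a bounded number of extra edges. So $x_0$ and $\gamma x_0$ are joined by at most $C(\norm{\gamma}+\ell)$ edges. Applying $\eta$ gives the bound on word length.

Since $h\leq C\ell$, the map $\gamma\mapsto\gamma x_0$ extends to an equivariant map $\psi$ from the Cayley graph to $\cE^1$, again sending edges to paths of length at most $C\ell$. The composite $\eta\psi$ fixes the vertices. Hence, modulo relators of length at most $C\ell^2$, any loop $\omega$ in the Cayley graph is equivalent to $\eta\psi(\omega)$. As $\cB$ is simply connected and the preimages of its simplices have bounded diameter, $\psi(\omega)$ is a product of conjugates of loops of bounded length in $\cE^1$. Their images under $\eta$ have length at most $C\ell$. This gives the required presentation of $\bar\G$.

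To pass to $\G$, append a letter from $\F_q^\times\subset S_h$ to each word and each relator, and add the relations expressing that $\F_q^\times$ is a central subgroup.
\end{proof}

\begin{rem}
The bound $|P_m|\leq(m+1)^{n-1}$ on $\mathbb T$, used in place of Lemma \ref{lemVar}, gives Proposition \ref{propCover} with an extra factor $\ell^{2n-2}$. This only changes $\rho$ by $C\log\ell$. So Theorem \ref{thmC} also holds for composite $n$, provided $\G\bs\cB$ is Ramanujan, i.e., $z_\phi\in\mathbb T$ for all non-trivial $\phi$. See \cite{LSV} for cases where this is so.
\end{rem}

\section{Proof of Theorem \ref{thmD}}

Let $\fp=T-1$. Fix a maximal order $\La_0$, and identify its completions at $T$ and $\fp$ with matrix rings. For $m\geq1$, let $\La_m$ be the order of all $\la\in\La_0$ which are scalar modulo $T^m$ and have the form $\diag(a,b,\dots,b)$ modulo $\fp^{n+1}$. It contains the order $\La_m'=A+T^m\fp^{n+1}\La_0$. Denote the unit groups by $\G_m\supset\G_m'$. Their indices in $\La_0^\times$ are at most $C\cdot\#\PGL_n(A/T^m)$, and tend to infinity by strong approximation. So for both orders $V\to\infty$ and $\log V\leq(n^2-1)m+C$. In other words,
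\begin{equation}\label{eqm}
2m\geq\frac n{n+1}h_0-C.
\end{equation}

The entry $b$ defines a homomorphism $\G_m\to(A/\fp^2)^\times$, which is surjective by strong approximation. The preimage $\G_m^0$ of $\F_q^\times$ is thus a proper subgroup. Since $n\neq p$, an element of $A/T^m$ or $A/\fp^{n+1}$ whose $n$-th power lies in $\F_q^\times$ is itself in $\F_q^\times$. In particular, $\G_m'\subset\G_m^0$.

\begin{lem}\label{lemTrace}
If $\gamma\in\G_m$ and $\norm{\gamma}<2m$, then $\gamma\in\G_m^0$.
\end{lem}
\begin{proof}
After dividing by an element of $\F_q^\times$, we may assume that $\gamma=1+T^my$ with $y\in\La_0$. Then $\Nr(\gamma)=1$. From $\Nr(\gamma)\equiv1+T^m\Tr(y)$ modulo $T^{2m}$ we get $\Tr(\gamma)\equiv n$ modulo $T^{2m}$. As $\deg\Tr(\gamma)<2m$, this forces $\Tr(\gamma)=n$.

Modulo $\fp^{n+1}$ we now have $a+(n-1)b=n$ and $ab^{n-1}=1$. So $b$ is a root of the non-zero polynomial
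$$f(X)=(n-(n-1)X)X^{n-1}-1\in\F_p[X].$$
Let $b_0\in\F_q$ be the residue of $b$, and let $l\leq n$ be its multiplicity as a root of $f$. Then $(b-b_0)^l\equiv0$ modulo $\fp^{n+1}$, whence $b\equiv b_0$ modulo $\fp^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmD}]
Part (1) holds for the orders $\La_m$, by Lemma \ref{lemTrace} and (\ref{eqm}).

For (2) we use $\La_m'$. Choose $\gamma_1\in\G_m-\G_m^0$. By Lemma \ref{lemTrace},
\begin{equation}\label{eqHole}
d(o,\gamma\gamma_1o)\geq2m\quad\text{for all }\gamma\in\G_m'.
\end{equation}
Let $n=2$, so that $\cB$ is a tree and $\dist=2d$. The group $\G_m'/\F_q^\times$ embeds in a pro-$p$ group, so it acts freely. It is therefore the fundamental group of the finite $(q+1)$-regular graph $\G_m'\bs\cB$. In this graph, the images of $o$ and $\gamma_1o$ are at distance at least $4m$.

The elements of $S_h$ are loops at $o$ of length at most $2h$. If $h<4m$, they miss the image of $\gamma_1o$, and so do all their products. But in a finite connected graph without vertices of degree $1$, every vertex lies on a reduced loop at the base point. Hence $S_h$ does not generate. By (\ref{eqm}), $4m\geq\frac43h_0-C$.
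\end{proof}

\begin{rem}\label{remHole}
The inequality (\ref{eqHole}) holds for every prime $n\neq p$. So a ball whose $\G_m'$-translates cover $\cB$ has radius at least $\frac n{n+1}h_0-C$. Bounding the generators by twice that radius cannot give a coefficient below $2n/(n+1)$, whereas Theorem \ref{thmA} gives $1$.
\end{rem}

\end{document}
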